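\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sI}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{An effective criterion for algebraicity of\\ arbitrary rational normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

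\begin{document}
\maketitle

\begin{abstract}
We give an effective criterion for algebraicity of a normal analytic compactification of $\cc^2$ with any number $N$ of irreducible curves at infinity. It consists of finitely many residue computations followed by at most $N$ rounds of a positivity test. This answers a question of Mondal, who settled the case $N=1$. His correspondence with curves with one place at infinity breaks down for $N=2$, where the number of places needed is unbounded. The positivity test applies to all normal Moishezon surfaces. It yields an algorithm which decides algebraicity and projectivity of every compact rational normal surface, and more generally of every normal Moishezon surface with a resolution of known Picard number.
\end{abstract}

\section{Introduction}\label{sec-intro}

Mondal \cite{Mon12,Mon16a} determined which normal analytic compactifications of $\cc^2$ with an \emph{irreducible} curve at infinity are algebraic. They are those for which the last \emph{key form} of that curve, an explicit element of $\cc[x,x^{-1},y]$, is a polynomial. Apart from $\pp^2$ itself, they are also those on which some plane curve with one place at infinity avoids the image of the line at infinity. In this article we drop first the irreducibility hypothesis, and then the hypothesis that the surface contains $\cc^2$. Section \ref{sec-plane} presents the results on compactifications of $\cc^2$ and Section \ref{sec-general} those on general surfaces. The two sections can be read in either order. The proofs are in Section \ref{sec-proof}.

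\subsection{Introduction to the problem}

Let $Y$ be a non-singular complex projective surface, and let $E=\bigcup E_j$ be a reduced curve on $Y$ with negative definite intersection matrix. By Grauert's theorem \cite{Gra62} there is a map $\tau:Y\to\bar X$ onto a normal analytic surface which contracts each connected component of $E$ to a point and is an isomorphism elsewhere. Every normal Moishezon surface arises in this way, and $\bar X$ is called \emph{rational} if $Y$ is. After blowing up points of $E$, we may and do assume that $E$ has simple normal crossings.

\begin{question}\label{q-general}
When is $\bar X$ \emph{algebraic}, i.e.\ the analytic space of a complete algebraic variety? When is it projective?
\end{question}

By results of Kodaira and Morrow (see \cite[Section 1]{Mon16a}), the following special case covers all normal analytic compactifications of $\cc^2$.

\begin{question}[{cf.\ \cite[Question 1.2]{Mon16a}}]\label{q-plane}
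Let $\pi:Y\to\pp^2$ be a composition of blow-ups over a line $L$. Let $E$ be the union of all components of $D:=\pi^{-1}(L)$ except $C_1,\dots,C_N$, and assume that $E$ is negative definite. When is the compactification $\bar X$ of $\cc^2=\pp^2\setminus L$ algebraic?
\end{question}

Mondal's theorem is the case $N=1$. The general case is recorded as open in \cite[Section 2]{Mon14}. The following example shows that it needs an answer of a different kind.

\begin{example}\label{ex-main}
Let $(u,v)$ be affine coordinates on $\pp^2$ with $L=\{u=0\}$. Resolve the germ $v^5=u^3$, and blow up seven more times at the point where its strict transform meets the exceptional divisor. For distinct $c_1,\dots,c_N\in\cc$, the germs $(v-c_iu^2)^5=u^3$ meet the last exceptional curve at distinct points. Blow up these points and call the new curves $C_1,\dots,C_N$. Figure \ref{fig-main} shows the dual graph of $E$. We prove in Example \ref{ex-main-again} that
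\begin{equation}\label{eq-example}
\bar X\text{ is algebraic}\iff a_1c_1+\dots+a_Nc_N=0\ \text{ for some positive integers }a_1,\dots,a_N.
\end{equation}
The two surfaces of \cite[Example 1.2]{Mon12} are the cases $N=1$, $c_1\in\{0,1\}$. For $N=2$ the condition says that $c_1/c_2$ is a negative rational number. This cannot be expressed by finitely many polynomial equations and inequations in $c_1,c_2$.
\end{example}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[font=\small]
\draw[thick] (-2,0)--(1,0) (0,0)--(0,-1.4) (5,0)--(6.3,0);
\draw[thick,dashed] (1,0)--(5,0);
\foreach \a/\w in {-2/-1,-1/-3,0/-2,1/-2,5/-2,6.3/{-N-1}}
 {\fill (\a,0) circle (2.5pt); \node[above] at (\a,0.05) {$\w$};}
\fill (0,-0.7) circle (2.5pt); \node[left] at (0,-0.7) {$-2$};
\fill (0,-1.4) circle (2.5pt); \node[left] at (0,-1.4) {$-3$};
\node[below] at (-2,-0.05) {$L$};
\node[below] at (3,-0.1) {six vertices of weight $-2$};
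\end{tikzpicture}
\caption{Dual graph of $E$ in Example \ref{ex-main}}\label{fig-main}
\end{figure}

We answer Question \ref{q-plane} for every $N$, in terms of the Puiseux series of the curves at infinity (Theorem \ref{thm-plane}). The numbers $c_i$ in \eqref{eq-example} are replaced by \emph{residues} of polynomial $1$-forms. A positive relation among the residues is always necessary, and it suffices for a class of surfaces containing all those with $N=1$ (Corollary \ref{cor-nonneg}). In general one must also examine certain curves inside $\cc^2$. We show that $N$ rounds of such an examination are enough.

The geometric half of Mondal's theorem suggests looking for a curve with one place on each $C_i$. For $N=2$ the existence of such a curve is neither sufficient (Example \ref{ex-second-round}) nor necessary, and no bound on the number of places holds (Theorem \ref{thm-places}).

The bound on the number of rounds comes from a projectivity criterion for all normal Moishezon surfaces (Theorem \ref{thm-geometric}). We use it to answer Question \ref{q-general} by an algorithm whenever $Y$ is rational, with no restriction on $E$ (Theorem \ref{thm-decide}). The algorithm works for arbitrary $Y$ if the Picard number of $Y$ is supplied. We do not know whether this extra input can be dispensed with.

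Among earlier results, Artin \cite{Art62} proved that $\bar X$ is projective if its singularities are rational. Other criteria are due to Brenton \cite{Bre77}, Schr\"oer \cite{Sch00} and Palka \cite{Pal13}. The necessary and sufficient conditions among these require the existence of a suitable divisor, and do not say when a search for it may be abandoned. The closest results to ours are \cite[Theorems 3.2 and 3.3]{Mon12}, proved in full in \cite{Mon16a}; our proofs do not use them. Several of our tools are classical. The description of Cartier divisors by residues is a form of the Lefschetz $(1,1)$ theorem. See \cite{BS00} for normal projective varieties, and \cite{Lau72,NN19} for the local pairing of $2$-forms with line bundles on a resolution. The treatment of line bundles on thickenings of $E$ follows \cite{Art62}, and the negative definiteness argument behind Theorem \ref{thm-geometric} is modelled on Zariski's \cite{Zar62}.

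\section{Algebraicity of compactifications of $\cc^2$}\label{sec-plane}

In this section we are in the situation of Question \ref{q-plane}, and $(x,y)$ are linear coordinates on $\cc^2$. We also write $L$ for its strict transform on $Y$.

\subsection{Residues at infinity}

Let $\delta_i$ be the order of pole along $C_i$, and let $k_i$ be the order of vanishing of $dx\wedge dy$ along $C_i$. The multiplicity of $C_i$ in $\pi^*L$ is $d_i:=\max\{\delta_i(x),\delta_i(y)\}>0$.

The components of $D$ form a basis of the unimodular lattice $\Pic Y=H^2(Y,\zz)$. Hence for each $a\in\zz^N$ there is a unique divisor $A_a$ supported on $D$ with $A_a\cdot C_i=a_i$ and $A_a\cdot E_j=0$ for all $i,j$. Let $M$ be the block indexed by $C_1,\dots,C_N$ in the inverse of the intersection matrix of $D$. (A formula for $M$ in terms of key polynomials is in \cite{Mon16b}.) The coefficient of $C_i$ in $A_a$ is $(Ma)_i$. For a non-zero polynomial $f$, let $\Gamma_f$ be the closure in $Y$ of its divisor on $\cc^2$. Then $\Gamma_f$ is linearly equivalent to $\sum\delta_i(f)C_i$ plus a divisor supported on $E$. Therefore
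\begin{equation}\label{eq-intersections}
A_a^2=a^TMa,\qquad A_a\cdot\Gamma_f=\sum_i a_i\delta_i(f).
\end{equation}

\begin{defn}
Let $\Omega:=\{h\in\cc[x,y]:\delta_i(h)\le k_i\text{ for all }i\}$. Let $\gamma_i$ be a \emph{curvette} of $C_i$, i.e.\ a small holomorphic disc transversal to $C_i$ at a point lying on no other component of $D$. The \emph{residue} of $h\in\Omega$ along $C_i$ is
\[
R_i(h):=-\Res\bigl(\tilde h\,dx|_{\gamma_i}\bigr),\qquad\text{where }\ \tilde h(x,y):=\int_0^y h(x,w)\,dw .
\]
\end{defn}

Lemma \ref{lem-omega} gives an explicit bound for the degrees of elements of $\Omega$, so $\Omega$ is found by linear algebra. Formula \eqref{eq-period} shows that $R_i$ does not depend on the curvette.

These data can be read off from Puiseux series. Suppose $p_i:=\delta_i(x)>0$, which holds for all $i$ in general linear coordinates. At a general point of $C_i$ choose local coordinates $(t,w)$ with $x=t^{-p_i}$, and expand $y$ in powers of $t$. Collect the terms preceding the first one whose coefficient depends on $w$ into a finite sum $\phi_i(x)$. Then
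\[
y=\phi_i(x)+\xi x^{r_i},
\]
where $r_i\in\qq$ and $(t,\xi)$ are again local coordinates at a general point of $C_i$. The right hand side is the \emph{generic degree-wise Puiseux series} of $\delta_i$ in the sense of \cite{Mon12}. We have $\delta_i(f)=p_i\deg_x f(x,\phi_i+\xi x^{r_i})$, and
\begin{equation}\label{eq-puiseux}
k_i=-p_i(r_i+1)-1,\qquad R_i(h)=p_i\cdot\bigl(\text{coefficient of $x^{-1}$ in }\tilde h(x,\phi_i(x))\bigr).
\end{equation}
The first formula comes from $dx\wedge dy=x^{r_i}dx\wedge d\xi$. For the second, take a curvette on which $\xi$ is constant. The $\xi$-derivative of $\tilde h(x,\phi_i+\xi x^{r_i})$ has degree at most $r_i+k_i/p_i<-1$ in $x$, so setting $\xi=0$ does not change the coefficient of $x^{-1}$.

\subsection{Effective criterion for algebraicity}

\begin{defn}
A vector $a\in\zz_{>0}^N$ is \emph{admissible} if $\sum a_iR_i=0$ on $\Omega$ and $a^TMa>0$. A \emph{test polynomial} for $a$ is a non-zero $g\in\cc[x,y]$ such that, for some integer $m\ge1$, one has $\delta_i(g)<m(Ma)_i$ for all $i$.
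\end{defn}

The next lemma shows that test polynomials are also found by linear algebra.

\begin{lemma}\label{lem-test}
Let $a$ be admissible.
\begin{enumerate}
\item For every $m\ge 1$ with $m\,a^TMa>\sum a_i(2d_i+k_i)$, there is a test polynomial for $a$, with this $m$, of degree less than $m\sum a_id_i$.
\item An irreducible polynomial $f$ with $\sum a_i\delta_i(f)\le0$ divides every test polynomial for $a$.
\end{enumerate}
\end{lemma}

\begin{thm}[Effective criterion for compactifications of $\cc^2$]\label{thm-plane}
Set $F_0:=\emptyset$, and for $\nu=1,\dots,N$ carry out the following round.
\begin{quote}
Choose an admissible vector $a$ with $\sum a_i\delta_i(f)>0$ for all $f\in F_{\nu-1}$, and stop if there is none. Let $F_\nu$ consist of $F_{\nu-1}$ and the irreducible factors of a test polynomial for $a$.
\end{quote}
Whatever choices are made, the following are equivalent:
\begin{enumerate}
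\item $\bar X$ is algebraic;
\item $\bar X$ is projective;
\item all $N$ rounds are completed.
\end{enumerate}
\end{thm}

The theorem holds for arbitrary complex coefficients. It is an algorithm when the coefficients lie in an explicitly given finitely generated field. Indeed, the residue equations then cut out a computable subspace of $\qq^N$, and each round asks whether a finite system of strict inequalities, one quadratic and the rest linear, has a solution in it.

\begin{cor}\label{cor-nonneg}
Assume that $\delta_i(f)\ge0$ for all $i$ and all non-zero polynomials $f$. Then $\bar X$ is algebraic iff $a_1R_1+\dots+a_NR_N=0$ on $\Omega$ for some positive integers $a_1,\dots,a_N$.
\end{cor}

We prove these three statements in Subsection \ref{subsec-idea}.

\begin{rem}\label{rem-primitive}
Suppose that $\delta_i$ alone defines a compactification of $\cc^2$. A polynomial with $\delta_i(f)\le0$ extends holomorphically to that surface, so it is constant. In particular Corollary \ref{cor-nonneg} applies when $N=1$. Comparing it with \cite{Mon16a}, we see that \emph{the last key form is a polynomial iff $R_1=0$}. By \eqref{eq-period} this means that the regular $2$-forms on $Y\setminus E$ have no periods. This ties the key form criterion to a classical invariant, as asked for in \cite[Section 1.1]{Mon12}.
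\end{rem}

\begin{example}[Continuation of Example \ref{ex-main}]\label{ex-main-again}
In the coordinates $(x,y)=(1/u,v/u)$ the generic series of $\delta_i$ is
\begin{equation}\label{eq-series}
x^{2/5}+c_ix^{-1}+\xi x^{-6/5}.
\end{equation}
Each $\delta_i$ alone defines a compactification, with the dual graph of \cite[Example 1.2]{Mon12}. Hence $E$ is negative definite and Corollary \ref{cor-nonneg} applies. By \eqref{eq-puiseux} we have $k_i=0$, so $\Omega=\cc$ by Remark \ref{rem-primitive}. Finally $R_i(1)=5c_i$, which proves \eqref{eq-example}. For $(c_1,c_2)=(1,-1)$ the surface is projective, although neither $\delta_1$ nor $\delta_2$ alone gives an algebraic surface.
\end{example}

\subsection{Curves with few places at infinity}\label{subsec-places}

In this subsection $N=2$, and $Y$ is obtained by blowing up only the successive centers of $\delta_1$ and $\delta_2$. We take for $\delta_1$ the order of pole in $t$ after the substitution
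\[
x=t,\qquad y=t^{-1}+\xi .
\]
With the roles of $x$ and $y$ exchanged, its generic series is $x=y^{-1}+\xi y^{-2}$. We have $d_1=1$ and $k_1=0$, and the residue of $-y\,dx$ on a curvette of $C_1$ is $-1$.

In both of our choices, $\delta_2$ is centered at a different point of $L$, and the last blow-up for each $\delta_i$ is at a non-singular point of the curve at infinity. So $E$ is connected; put $P_\infty:=\tau(E)$. We use the standard description of infinitely near points by Puiseux series (\cite[Section 5.7]{CA00}; cf.\ \cite[Proposition 3.16]{Mon12}). It shows that a branch at infinity avoids $P_\infty$ iff it is of one of two types:
\begin{description}
\item[Type 1.] $x\to0$ and $y-1/x$ has a finite limit. Such a branch meets $C_1$.
\item[Type 2.] $x\to\infty$ and the branch has an expansion $y=\phi_2(x)+O(x^{r_2})$. Such a branch meets $C_2$.
\end{description}
The intersection number of a branch of type $i$ with $C_i$ is its intersection number with $L$ on $\pp^2$ divided by $d_i$.

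\begin{example}[The second round is needed]\label{ex-second-round}
Let $\delta_2$ be given by \eqref{eq-series} with $c_2=1$. As before, $E$ is negative definite and $\Omega=\cc$. Since $R_1(1)=-1$ and $R_2(1)=5$, every admissible vector is a multiple of $(5,1)$.

The curve defined by $f:=(xy-1)^5-x^7$ is parametrized by $(z^5,z^{-5}+z^2)$. It has one place of each type, so it avoids $P_\infty$, and $\Gamma_f\sim A_{(5,1)}$. From $\delta_1(f)=-5$ and $\delta_2(f)=27$ we get $\Gamma_f^2=2$. Thus $(5,1)$ is admissible and the first round is completed.

However, $5\delta_1(x)+\delta_2(x)=0$. By Lemma \ref{lem-test} we have $x\in F_1$, and the second round fails. So $\bar X$ is not algebraic, although it contains a curve of positive self-intersection which avoids $P_\infty$ and has exactly one place on each $C_i$.
\end{example}

The next theorem, proved in Subsection \ref{subsec-proof-places}, deals with the opposite implication.

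\begin{thm}\label{thm-places}
For every $s\ge1$ there is a normal projective compactification of $\cc^2$, with two irreducible curves at infinity and one singular point $P_\infty$, which has the following property. The least number of places at infinity of an algebraic curve in $\cc^2$ whose closure avoids $P_\infty$ is $s+1$.
\end{thm}

\section{The question of algebraicity for general surfaces}\label{sec-general}

We return to Question \ref{q-general}. The curve $E$ may now contain cycles and components of any genus.

\subsection{Geometric answer}

Let $V\subseteq\NS(Y)\otimes\qq$ be the orthogonal complement of the $E_j$, and put $N:=\dim V$. For compactifications of $\cc^2$ this agrees with the earlier meaning of $N$. Let $\Lambda\subseteq V$ be the span of the pullbacks of line bundles on $\bar X$. Fix an ample divisor $H$ on $Y$. We call $A\in V$ \emph{positive} if $A^2>0$ and $A\cdot H>0$, and we then set
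\[
B(A):=\{\Gamma:\ \Gamma\text{ is an irreducible curve on }Y,\ \Gamma\not\subseteq E,\ A\cdot\Gamma\le0\}.
\]
This set is finite and can be computed. Indeed, by Riemann--Roch $mA-H$ is represented by an effective divisor for some $m>0$. Every member of $B(A)$ meets this divisor negatively, so it is one of its components.

\begin{thm}[Geometric criterion for projectivity]\label{thm-geometric}
$\bar X$ is projective iff there are positive classes $A_1,\dots,A_N\in\Lambda$ such that the sets $B(A_1),\dots,B(A_N)$ are pairwise disjoint. In that case some non-negative linear combination of $A_1,\dots,A_N$ is the pullback of an ample class on $\bar X$.
\end{thm}

This also characterizes algebraicity, since $\bar X$ is algebraic iff each connected component of $E$, contracted alone, gives a projective surface (Lemma \ref{lem-algebraic}).

\begin{example}[$N-1$ classes do not suffice]\label{ex-sharp}
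We adapt Hironaka's example \cite[Example V.5.7.3]{Har77}. Let $N\ge2$, and let $\Theta\subset\pp^2$ be a smooth cubic with a flex $o$ as origin. Choose distinct non-torsion points $q_1,\dots,q_{N-1}\in\Theta$ whose differences are torsion. Blow up ten successive infinitely near points of $\Theta$ at $o$, and also the points $q_l$. Let $e$ be the sum of the total transforms of the first ten exceptional curves, $e_l$ the curve over $q_l$, and $H_0$ the pullback of a line. Let $E$ consist of the strict transform $\Theta'$ and the nine $(-2)$-curves over $o$. It is negative definite and $\dim V=N$.

The elements of $V$ are the classes $dH_0-be-\sum c_le_l$ with $3d=10b+\sum c_l$. Lemma \ref{lem-descent} applies with $Z=E$, and shows that $\Lambda$ is defined by $\sum c_l=0$. No class of $\Lambda$ has positive degree on all the $e_l$, so $\bar X$ is not projective. On the other hand, for small $c_l$ with sum zero, the class
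\[
A=10H_0-3e-\sum c_le_l=H_0+3\Theta'+\sum(3-c_l)e_l
\]
is a positive element of $\Lambda$ with $B(A)=\{e_l:c_l\le0\}$. Each of the $N-1$ sets $\{e_l\}$ occurs in this way.
\end{example}

\subsection{Effective answer}

Every pair $(Y,E)$ is defined over a finitely generated subfield $\kk$ of $\cc$. To give the pair means to give $\kk$ by generators and relations, together with equations of $Y$ and $E$ over $\kk$.

\begin{thm}\label{thm-decide}
There is an algorithm which, given $(Y,E)$ and the Picard number of $Y$, decides whether $\bar X$ is algebraic and whether $\bar X$ is projective. In particular, both properties are decidable for all compact rational normal surfaces.
\end{thm}

For rational $Y$ the Picard number is $10-K_Y^2$, so no extra input is needed. The same holds whenever $p_g(Y)=0$, where it is $10-8q(Y)-K_Y^2$. By \cite{PTvL15}, the Picard number is also computable for K3 surfaces, and for all surfaces if the Tate conjecture for divisors holds.

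\section{Proof of the results}\label{sec-proof}

\subsection{Background}

\subsubsection{Intersection numbers}

Since $E$ is negative definite, a $\qq$-divisor $G$ supported on $E$ with $G\cdot E_j\le0$ for all $j$ is effective. We refer to this as the \emph{negativity lemma}. For an effective divisor $\Gamma$ without components in $E$, let $[\Gamma]$ be its orthogonal projection to $V$; this is Mumford's pullback \cite{Mum61}. It is the sum of $\Gamma$ and an effective $\qq$-divisor supported on $E$. Hence
\begin{equation}\label{eq-mumford}
[\Gamma]\cdot[\Gamma']=[\Gamma]\cdot\Gamma'\ge\Gamma\cdot\Gamma'\ge0\quad\text{if $\Gamma$ and $\Gamma'$ have no common component.}
\end{equation}
By the Hodge index theorem $V$ has signature $(1,N-1)$, and for real classes $G$ we have
\begin{equation}\label{eq-hodge}
A\text{ positive},\quad G^2\ge0,\quad G\cdot H>0\quad\Longrightarrow\quad A\cdot G>0 .
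\end{equation}
The Nakai--Moishezon criterion holds for Moishezon spaces (see \cite[Theorem 3.11]{Kol90}). It says that a class $A\in\Lambda$ is the pullback of an ample class on $\bar X$ iff $A$ is positive and $B(A)=\emptyset$.

\subsubsection{Line bundles and forms near $E$}

By negative definiteness there is an effective divisor $Z$ with support $E$ such that
\[
(K_Y+Z)\cdot E_j\le0\quad\text{for all }j .
\]
It is found from intersection numbers alone. We fix such a $Z$.

\begin{lemma}\label{lem-descent}
A line bundle $\sL$ on $Y$ is a pullback from $\bar X$ iff $\sL|_Z$ is trivial.
\end{lemma}

\begin{proof}
A line bundle is a pullback iff it is trivial on a neighborhood of $E$, so the condition is necessary. Conversely, suppose that $\sL|_Z$ is trivial. Then $\sL(-Z)$ has degree at least $K_Y\cdot E_j$ on each $E_j$. By Laufer's vanishing theorem \cite[Theorem 3.2]{Lau72}, $R^1\tau_*$ vanishes for every line bundle with this property. So a trivializing section of $\sL|_Z$ extends to a neighborhood of $E$, and it has no zeros near $E$.
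\end{proof}

\begin{lemma}\label{lem-omega}
In the situation of Question \ref{q-plane}, the map $h\mapsto h\,dx\wedge dy$ identifies $\Omega$ with $H^0(Y,K_Y+Z)$. If $z$ is the multiplicity of $L$ in $Z$, then non-zero elements of $\Omega$ have degree at most $z-3$. In particular, $\Omega=0$ if $L\not\subseteq E$.
\end{lemma}

\begin{proof}
A section of $K_Y+Z$ is a rational $2$-form which is regular off $E$, so it comes from $\Omega$. Conversely, let $0\ne h\in\Omega$. Write $\operatorname{div}(h\,dx\wedge dy)+Z=G+G'$, where $G$ is supported on $E$ and $G'$ is effective with no component in $E$. Then $G\cdot E_j\le(K_Y+Z)\cdot E_j\le0$, so $G$ is effective by the negativity lemma. The degree bound follows because the form has order $-\deg h-3$ along $L$.
\end{proof}

\subsubsection{Algebraic versus projective}

\begin{lemma}\label{lem-algebraic}
For each connected component $E^\alpha$ of $E$, let $X_\alpha$ be the surface obtained by contracting only $E^\alpha$. Then $\bar X$ is algebraic iff every $X_\alpha$ is projective.
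\end{lemma}

\begin{proof}
By GAGA, holomorphic maps between complete varieties are algebraic, and a scheme of finite type over $\cc$ is proper if its analytic space is compact and Hausdorff. Suppose the $X_\alpha$ are projective. Gluing the Zariski open sets $X_\alpha\setminus(E\setminus E^\alpha)$ along $Y\setminus E$ gives an algebraic structure on $\bar X$.

Conversely, suppose $\bar X$ is algebraic. Gluing $Y\setminus E^\alpha$ to $\bar X\setminus\tau(E\setminus E^\alpha)$ along $Y\setminus E$ makes $X_\alpha$ a complete normal algebraic surface with at most one singular point. By Zariski's theorem \cite{Zar58}, a complete normal surface whose singular points lie in one affine open set is projective.
\end{proof}

\subsection{Idea of the proof}\label{subsec-idea}

The problem has two parts: to find $\Lambda$, and to decide whether it contains an ample class. The second part involves all curves on $\bar X$, and the first assertion below reduces it to finitely many steps. The other two assertions deal with the first part.

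\begin{prop}\label{key-prop}\mbox{}
\begin{enumerate}
\item\label{key-convex} Let $A_1,\dots,A_N\in V$ be positive classes such that the sets $B(A_\nu)$ are pairwise disjoint. Then some non-negative rational combination $A$ of them is positive and has $B(A)=\emptyset$.
\item\label{key-residue} In the situation of Question \ref{q-plane}, $A_a\in\Lambda$ iff $\sum a_iR_i=0$ on $\Omega$.
\item\label{key-compute} From the input of Theorem \ref{thm-decide} one can compute divisors whose classes form a basis of $\Lambda$.
\end{enumerate}
\end{prop}

We prove the proposition in the next subsection, and first derive the criteria from it.

\begin{proof}[Proof of Theorem \ref{thm-geometric}]
If $\bar X$ is projective, take every $A_\nu$ to be the pullback of an ample class. The converse and the last statement follow from assertion \ref{key-convex} and the Nakai--Moishezon criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decide}]
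By Lemma \ref{lem-algebraic} it suffices to decide projectivity. Compute $\Lambda$ by assertion \ref{key-compute}. For $\nu=1,\dots,N$, ask whether there is a positive $A_\nu\in\Lambda$ with $A_\nu\cdot\Gamma>0$ for all $\Gamma\in B(A_1)\cup\dots\cup B(A_{\nu-1})$. This is a finite system of strict polynomial inequalities with rational coefficients. It has a rational solution iff it has a real one, and Tarski's algorithm decides the latter. If there is a solution, find one by search and compute $B(A_\nu)$.

If $\bar X$ is projective, an ample class solves each of these systems. If all $N$ systems are solvable, then the sets $B(A_\nu)$ are pairwise disjoint, and $\bar X$ is projective by Theorem \ref{thm-geometric}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-test}]
Put $A:=A_a$ and $H_0:=\pi^*L$, so that $A\cdot H_0=\sum a_id_i>0$ and $A\cdot K_Y=\sum a_ik_i$. Since $H_0$ is nef and $(K_Y+H_0-mA)\cdot H_0<0$, we have $h^2(mA-H_0)=0$. Riemann--Roch gives
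\[
h^0(mA-H_0)\ge\tfrac m2\bigl(mA^2-A\cdot(2H_0+K_Y)\bigr)>0 .
\]
The divisor $mA-H_0$ is supported on $D$. So a non-zero section of it is a polynomial $g$ with $\delta_i(g)\le m(Ma)_i-d_i$ and $\deg g\le mA\cdot H_0-1$. This proves the first assertion.

Now let $g$ be any test polynomial. In $V$ we have
\[
mA=[\Gamma_g]+\sum_i b_i[C_i],\qquad b_i:=m(Ma)_i-\delta_i(g)>0 .
\]
Let $f$ be irreducible and not divide $g$. By \eqref{eq-mumford}, every term on the right meets $[\Gamma_f]$ non-negatively. For a general line $\ell$ we have $[\ell]=\sum d_i[C_i]$ and $[\ell]\cdot[\Gamma_f]\ge\deg f>0$. So $[C_i]\cdot[\Gamma_f]>0$ for some $i$. Hence $\sum a_i\delta_i(f)=A\cdot\Gamma_f>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
$(2)\Rightarrow(3)$. The pullback of an ample line bundle is $A_a$ for some $a\in\zz_{>0}^N$. By assertion \ref{key-residue} and \eqref{eq-intersections}, this $a$ is an allowed choice in every round.

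$(3)\Rightarrow(2)$. Let $A_\nu$ be the divisor attached to the vector chosen in round $\nu$. It lies in $\Lambda$ by assertion \ref{key-residue}. It is positive, because $A_\nu^2>0$ and $A_\nu\cdot\pi^*L>0$. No $C_i$ belongs to $B(A_\nu)$. By Lemma \ref{lem-test} and the rule for choosing the vector, $B(A_\nu)$ consists of curves defined by elements of $F_\nu$ and by no element of $F_{\nu-1}$. So these sets are pairwise disjoint, and Theorem \ref{thm-geometric} applies.

$(2)\Rightarrow(1)$ is clear. For $(1)\Rightarrow(2)$, let $E^0$ be the connected component of $E$ containing $L$, or the empty set if $L\not\subseteq E$. Put $E':=E\setminus E^0$. By Lemma \ref{lem-algebraic} the contraction of $E^0$ is projective. Let $A_0$ be the pullback of an ample divisor on it. The projection of $A_0$ to $V$ is $A=A_0+G$, where $G$ is supported on $E'$ and is effective by the negativity lemma. Then $A^2=A_0^2-G^2>0$, the class $A$ is positive, and $B(A)=\emptyset$.

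A multiple of $A$ defines a line bundle which is trivial near $E^0$. Now apply assertion \ref{key-residue} with $E'$ in place of $E$. The corresponding space $\Omega$ is zero by Lemma \ref{lem-omega}, so a multiple of $A$ is trivial near $E'$ as well. Hence $A\in\Lambda$, and $\bar X$ is projective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nonneg}]
The relation is necessary by Theorem \ref{thm-plane}. Conversely, suppose $a\in\zz_{>0}^N$ satisfies it. By \eqref{eq-intersections} and the hypothesis, $A_b$ is nef for each standard basis vector $b$. These divisors form a basis of $V$ with Gram matrix $M$. So $M$ is invertible and has non-negative entries, and therefore $(Ma)_i>0$ for all $i$. Thus $a$ is admissible and $1$ is a test polynomial for it. We can make these choices in every round.
\end{proof}

\subsection{Proof of Proposition \ref{key-prop}}

\begin{proof}[Proof of assertion \ref{key-convex}]
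Let $S:=\bigcup_\nu B(A_\nu)$. This is a finite set, and we may assume it is not empty. By Ville's theorem of the alternative, applied to the matrix $(A_\nu\cdot\Gamma)$, one of the following holds:
\begin{enumerate}
\item[(a)] there are $t_\nu\ge0$ such that $\sum_\nu t_\nu A_\nu\cdot\Gamma>0$ for all $\Gamma\in S$;
\item[(b)] there are real $n_\Gamma\ge0$, not all zero, such that $G:=\sum_{\Gamma\in S}n_\Gamma[\Gamma]$ satisfies $A_\nu\cdot G\le0$ for all $\nu$.
\end{enumerate}
In case (a) we may take the $t_\nu$ rational. The class $A:=\sum t_\nu A_\nu$ is positive by \eqref{eq-hodge}. It has positive degree on the curves in $S$ by choice, and on all other curves outside $E$ because every $A_\nu$ does. So it suffices to exclude (b).

Suppose (b) holds, and choose the $n_\Gamma$ so that $S':=\{\Gamma:n_\Gamma>0\}$ is minimal. We claim that the matrix $([\Gamma]\cdot[\Gamma'])_{\Gamma,\Gamma'\in S'}$ is negative definite. If not, there are real $c_\Gamma$, not all zero, such that $G':=\sum_{\Gamma\in S'}c_\Gamma[\Gamma]$ has $(G')^2\ge0$. By \eqref{eq-mumford}, replacing each $c_\Gamma$ by $|c_\Gamma|$ does not decrease $(G')^2$, so we may assume $c_\Gamma\ge0$. Then $G'\cdot H>0$, and \eqref{eq-hodge} gives $A_\nu\cdot G'>0$ for all $\nu$. Put $\lambda:=\min\{n_\Gamma/c_\Gamma:c_\Gamma>0\}$. The numbers $n_\Gamma-\lambda c_\Gamma$ are non-negative, and they are not all zero because $A_\nu\cdot(G-\lambda G')<0$. They satisfy (b) with smaller support, a contradiction. This proves the claim.

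Since $V$ has signature $(1,N-1)$, it follows that $|S'|\le N-1$. But $A_\nu\cdot G\le0$ forces $S'$ to meet $B(A_\nu)$ for every $\nu$, and these $N$ sets are disjoint. So (b) is impossible.
\end{proof}

\begin{proof}[Proof of assertion \ref{key-residue}]
Let $j:U:=Y\setminus E\to Y$ be the inclusion, and let $\sO^*_{Y,Z}$ be the kernel of $\sO_Y^*\to\sO_Z^*$. In the analytic topology there is an exact sequence
\[
0\longrightarrow j_!\zz\longrightarrow\sO_Y(-Z)\xrightarrow{\ \exp(2\pi\sqrt{-1}\,\cdot\,)\ }\sO^*_{Y,Z}\longrightarrow1 ,
\]
which maps to the usual exponential sequence. It gives an exact sequence
\[
H^1(Y,\sO^*_{Y,Z})\longrightarrow H^2_c(U,\zz)\xrightarrow{\ \kappa\ }H^2(Y,\sO_Y(-Z)).
\]
The connected components of $E$ are trees of smooth rational curves, so $H^1(E,\zz)=0$. Hence $H^2_c(U,\zz)$ injects into $H^2(Y,\zz)=\Pic Y$, and its image consists of the classes orthogonal to all $E_j$. We may thus regard $A_a$ as an element of $H^2_c(U,\zz)$. The image of $H^1(Y,\sO^*_{Y,Z})$ in $\Pic Y$ consists of the line bundles which are trivial on $Z$. Therefore $\sO_Y(A_a)|_Z$ is trivial iff $\kappa(A_a)=0$.

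Represent $A_a$ by a closed $2$-form $\theta$ with compact support in $U$. Then $\kappa(A_a)$ is the Dolbeault class of $\theta^{0,2}$. By Serre duality and Lemma \ref{lem-omega}, it vanishes iff $\int_U\theta\wedge\omega_h=0$ for all $h\in\Omega$, where $\omega_h:=h\,dx\wedge dy$. The form $\omega_h$ is holomorphic, hence closed, on $U$. So this integral is the period of $\omega_h$ over the class in $H_2(U,\zz)$ which is Poincar\'e dual to $A_a$.

To compute the period, take the curvette $\gamma_i$ to be a closed disc, and choose a smooth $2$-chain $\Sigma_i$ in $\cc^2$ with $\partial\Sigma_i=\partial\gamma_i$. The cycle $\sigma_i:=\gamma_i-\Sigma_i$ lies in $U$. It has intersection number $1$ with $C_i$ and is disjoint from the other components of $D$. So $\sum a_i\sigma_i$ is dual to $A_a$ on $Y$, and by the injectivity above also on $U$. The form $\omega_h$ restricts to zero on the holomorphic disc $\gamma_i$, and it equals $-d(\tilde h\,dx)$ on $\cc^2$. By Stokes' theorem,
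\begin{equation}\label{eq-period}
\int_{\sigma_i}\omega_h=\int_{\partial\gamma_i}\tilde h\,dx=-2\pi\sqrt{-1}\,R_i(h).
\end{equation}
Thus $\sO_Y(A_a)|_Z$ is trivial iff $\sum a_iR_i=0$ on $\Omega$. This condition is unchanged when $a$ is replaced by a non-zero multiple, so Lemma \ref{lem-descent} completes the proof.
\end{proof}

For the last assertion we compute over the algebraic closure $\bar\kk$, enlarging $\kk$ by finite extensions as needed. Irreducible components, intersection numbers, and the cohomology of coherent sheaves on projective schemes are computable by Gr\"obner bases. Divisors over $\bar\kk$ can be listed, so a divisor with a testable property can be found by search once it is known to exist. We also need the following known fact (cf.\ \cite{Mas88}), whose proof we recall.

\begin{lemma}\label{lem-relations}
Let $T$ be a split torus, or a product of Jacobians of given smooth projective curves, over $\kk$. Given $P_1,\dots,P_n\in T(\kk)$, one can compute a basis of the space of their linear relations in $T(\kk)\otimes\qq$.
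\end{lemma}

\begin{proof}
Any proposed relation $\sum m_lP_l=0$ can be tested; on a Jacobian this is the computation of a Riemann--Roch space. Listing the relations gives upper bounds for the rank of $\sum\zz P_l$ which are eventually sharp. So it suffices to produce lower bounds which are eventually sharp.

Let $\kk$ first be a number field. Then $T(\kk)\otimes\rr$ carries a positive definite form whose values can be computed to any precision. For a torus it comes from the vectors $(\log|z|_v)_v$, with $v$ running over the places of $\kk$. For Jacobians it is the N\'eron--Tate pairing; see \cite{vBHM20} for its computation. Every non-zero minor of the Gram matrix of the $P_l$ is eventually seen to be non-zero, which gives the required bounds.

For general $\kk$, run this procedure in parallel on all specializations of the data to number fields. Specialization does not increase the rank. By N\'eron's theorem \cite[Section 11.1]{Ser97}, some specialization is injective on the finitely generated group $\sum\zz P_l$.
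\end{proof}

\begin{proof}[Proof of assertion \ref{key-compute}]
Since the Picard number is known, we can find a basis of $\NS(Y)\otimes\qq$ by searching for that many curves with invertible intersection matrix. From it we get divisors $D_1,\dots,D_N$ forming a basis of $V$. Put $J:=\prod_j\Pic^0(E_j)$. The kernel of $\Pic^0(Z)\to J$ is an affine group, namely an extension of a torus by a vector group. We treat $J$, the torus and the vector group in turn.

\paragraph{Step 1: the Jacobians.}
Let $J_0$ be the image of $\Pic^0(Y)$ in $J$. We need an endomorphism $\epsilon$ of $J$ whose kernel has identity component $J_0$. If $Y$ is rational, we take the identity. In general $\epsilon$ exists by Poincar\'e reducibility, and like every endomorphism of $J$ it is induced by divisors on the products $E_j\times E_{j'}$. We find it by search. The property to be tested is that the kernel of its action on $\bigoplus_j H^1(\sO_{E_j})$ equals the image of $H^1(\sO_Y)$.

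Let $V_1\subseteq V$ be the span of the classes of line bundles which are trivial on every $E_j$. Then $\Lambda\subseteq V_1$. Let $P_l\in J$ be the restriction of $D_l$. Every numerically trivial line bundle has a power in $\Pic^0(Y)$. So for integers $m_l$, the class $\sum m_lD_l$ lies in $V_1$ iff a non-zero multiple of $\sum m_lP_l$ lies in $J_0$, that is, iff $\sum m_l\epsilon(P_l)$ is torsion. Lemma \ref{lem-relations} therefore computes $V_1$. As $\Pic^0(Y)\to J_0$ is surjective on $\bar\kk$-points, we can find by search line bundles $\sL_1,\dots,\sL_n$ over $\bar\kk$ which are trivial on every $E_j$ and whose classes form a basis of $V_1$.

We claim that the class of $\sL:=\bigotimes\sL_l^{m_l}$ lies in $\Lambda$ iff $\sL|_Z$ is torsion. One direction is Lemma \ref{lem-descent}. For the other, some power of $\sL$ is the product of a pullback from $\bar X$ and an element of $\Pic^0(Y)$. That element lies in the kernel of $\Pic^0(Y)\to J$. This kernel is a proper algebraic group, so its image in the affine group $\ker(\Pic^0(Z)\to J)$ is finite. This proves the claim. It remains to find the relations, modulo torsion, among the $\sL_l|_Z$.

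\paragraph{Step 2: the cycles.}
Trivialize $\sL_l$ on each $E_j$ and compare the trivializations at the nodes. This expresses $\sL_l|_E$ as a point of the torus $H^1(\Delta,\bar\kk^*)$, where $\Delta$ is the dual graph of $E$. Compute the relations among these points by Lemma \ref{lem-relations}. After replacing the $\sL_l$ by products corresponding to a basis of the relations, and taking powers, we may assume that every $\sL_l$ is trivial on $E$.

\paragraph{Step 3: the thickening.}
Let $\sI\subset\sO_Z$ be the ideal of $E$; it is nilpotent. Global units on $E$ are locally constant, so they lift to $Z$. Hence the kernel of $\Pic(Z)\to\Pic(E)$ is $H^1(Z,1+\sI)$, which the logarithm identifies with the finite dimensional vector space $H^1(Z,\sI)$. Lift a trivialization of $\sL_l|_E$ to the members of an affine cover of $Z$, and take logarithms of the transition functions. This gives explicit vectors in $H^1(Z,\sI)$ with coordinates in $\kk$. Their $\qq$-linear relations are found by writing the coordinates in a basis of $\kk$ over a purely transcendental subfield, clearing denominators and comparing coefficients. These relations define $\Lambda$.
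\end{proof}

\subsection{Proof of Theorem \ref{thm-places}}\label{subsec-proof-places}

We use the set-up of Subsection \ref{subsec-places}. Put $n:=2s+3$, $r:=-3s-1$ and
\[
f:=y^{s+3}\bigl((xy-1)^s-x^s\bigr)-x^{3s+2}.
\]
Then $f/x^s=y^{s+3}\bigl((y-1/x)^s-1\bigr)-x^{n-1}$ is monic of degree $n$ in $y$. Its leading form for the weights $n$ of $x$ and $n-1$ of $y$ is $y^n-x^{n-1}$. So its roots near $x=\infty$ are the $n$ conjugates of one series $\psi=x^{(n-1)/n}+\cdots$ in descending powers of $x^{1/n}$. Let $\phi_2$ be the sum of the terms of $\psi$ of degree greater than $r$, and let $\delta_2$ have generic series $\phi_2+\xi x^r$. Then $d_2=p_2=n$ and
\[
\delta_2(f)=n(s+r)+(n-1)^2=1 .
\]

\paragraph{The surface is projective.}
All places at infinity of $\Gamma_f$ lie over $x=\infty$ or $x=0$. Over $x=\infty$ there is one place, and it is of type 2. A place at infinity over $x=0$ satisfies $(y-1/x)^s\to1$, so it is of type 1. Substituting $x=t$ and $y=t^{-1}+\xi$ gives
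\[
t^3f=(1+t\xi)^{s+3}(\xi^s-1)-t^{3s+5}.
\]
Hence $\delta_1(f)=3$, and there is exactly one place of type 1 for each $s$-th root of unity, with $x$ vanishing to order one there. So $\Gamma_f$ has $s+1$ places at infinity and is disjoint from $E$.

It follows that $\Gamma_f\sim A_a$ with $a=(s,1)$. Comparing coefficients gives $Ma=(3,1)$, so $\Gamma_f^2=3s+1>0$. By the Hodge index theorem $E$ is negative definite. The class of $\Gamma_f$ lies in $\Lambda$, so $a$ is admissible. The constant $1$ is a test polynomial for $a$, and $\bar X$ is projective by Theorem \ref{thm-plane}. Moreover, $k_1=0$ and $k_2=3sn-1$, so $1\in\Omega$. As $R_1(1)\ne0$ we have $\Lambda\ne V$, and therefore $P_\infty$ is a singular point.

\paragraph{No curve has fewer places.}
Let $\Gamma\subset\cc^2$ be a curve whose closure avoids $P_\infty$. All its places at infinity are of type 1 or 2, so $x$ is non-constant on each component. For $1\le j\le s$ put $Q_j:=y^{j+1}(xy-1)^j$, so that
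\[
Q_j\,dx=(xy)^{j+1}\Bigl(y-\frac1x\Bigr)^j\,\frac{dx}{x}.
\]
Suppose $\Gamma$ has $u$ places of type 1. At the $l$-th of them let $m_l$ be the order of $x$ and $\xi_l$ the limit of $y-1/x$. Since $xy\to1$ there, the residue of $Q_j\,dx$ is $m_l\xi_l^j$.

At a place of type 2 we have $y=\psi+O(x^r)$. The monomials of $\partial Q_j/\partial y$ are $x^by^{b+j}$ with $0\le b\le j$. Hence $Q_j(x,y)-Q_j(x,\psi)$ has degree in $x$ at most
\[
r+j+2j\,\frac{n-1}{n}<r+3s=-1 .
\]
Let $\beta_j$ be the coefficient of $x^{-1}$ in $Q_j(x,\psi)$. Then the residue of $Q_j\,dx$ at this place is $-\beta_j$ times the order of the pole of $x$. Let $e>0$ be the degree of $x$ on $\Gamma$. The residue theorem on the normalization of $\Gamma$ gives
\begin{equation}\label{eq-moments}
\sum_{l=1}^u m_l\xi_l^j=e\beta_j,\qquad1\le j\le s .
\end{equation}
The numbers $\beta_j$ do not depend on $\Gamma$. Taking $\Gamma=\{f=0\}$ shows that $\beta_j=0$ for $j<s$ and $\beta_s=s/n$.

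Assume $u<s$. Then $P(z):=z^{s-u}\prod_l(z-\xi_l)$ is monic of degree $s$ and has no constant term. By \eqref{eq-moments},
\[
0=\sum_l m_lP(\xi_l)=e\beta_s\ne0,
\]
a contradiction. So $\Gamma$ has at least $s$ places of type 1. It also has a place of type 2, since $x$ has a pole on it. \qed

\begin{thebibliography}{vBHM20}

\bibitem[Art62]{Art62} M.~Artin, Some numerical criteria for contractability of curves on algebraic surfaces, \emph{Amer. J. Math.} 84 (1962), 485--496.

\bibitem[BS00]{BS00} J.~Biswas and V.~Srinivas, A Lefschetz $(1,1)$ theorem for normal projective complex varieties, \emph{Duke Math. J.} 101 (2000), 427--458.

\bibitem[vBHM20]{vBHM20} R.~van Bommel, D.~Holmes and J.~S. M\"uller, Explicit arithmetic intersection theory and computation of N\'eron--Tate heights, \emph{Math. Comp.} 89 (2020); arXiv:1809.06791.

\bibitem[Bre77]{Bre77} L.~Brenton, Some algebraicity criteria for singular surfaces, \emph{Invent. Math.} 41 (1977), 129--147.

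\bibitem[CA00]{CA00} E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge Univ. Press, 2000.

\bibitem[Gra62]{Gra62} H.~Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, \emph{Math. Ann.} 146 (1962), 331--368.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Kol90]{Kol90} J.~Koll\'ar, Projectivity of complete moduli, \emph{J. Differential Geom.} 32 (1990), 235--268.

\bibitem[Lau72]{Lau72} H.~B. Laufer, On rational singularities, \emph{Amer. J. Math.} 94 (1972), 597--608.

\bibitem[Mas88]{Mas88} D.~W. Masser, Linear relations on algebraic groups, in \emph{New advances in transcendence theory}, Cambridge Univ. Press, 1988, 248--262.

\bibitem[Mon12]{Mon12} P.~Mondal, An effective criterion for algebraicity of rational normal surfaces, arXiv:1211.4333.

\bibitem[Mon14]{Mon14} P.~Mondal, Normal analytic compactifications of $\cc^2$, in \emph{Automorphisms in birational and affine geometry}, Springer, 2014; arXiv:1308.3286.

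\bibitem[Mon16a]{Mon16a} P.~Mondal, Algebraicity of normal analytic compactifications of $\cc^2$ with one irreducible curve at infinity, \emph{Algebra Number Theory} 10 (2016); arXiv:1510.00998.

\bibitem[Mon16b]{Mon16b} P.~Mondal, Analytic compactifications of $\cc^2$ part I: curvettes at infinity, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} 38 (2016); arXiv:1110.6905.

\bibitem[Mum61]{Mum61} D.~Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, \emph{Publ. Math. IH\'ES} 9 (1961), 5--22.

\bibitem[NN19]{NN19} J.~Nagy and A.~N\'emethi, The Abel map for surface singularities I. Generalities and examples, \emph{Math. Ann.} 375 (2019); arXiv:1809.03737.

\bibitem[Pal13]{Pal13} K.~Palka, Classification of singular $\qq$-homology planes. I. Structure and singularities, \emph{Israel J. Math.} 195 (2013), 37--69.

\bibitem[PTvL15]{PTvL15} B.~Poonen, D.~Testa and R.~van Luijk, Computing N\'eron--Severi groups and cycle class groups, \emph{Compos. Math.} 151 (2015), 713--734.

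\bibitem[Sch00]{Sch00} S.~Schr\"oer, On contractible curves on normal surfaces, \emph{J. Reine Angew. Math.} 524 (2000), 1--15.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Zar58]{Zar58} O.~Zariski, \emph{Introduction to the problem of minimal models in the theory of algebraic surfaces}, Publ. Math. Soc. Japan 4, 1958.

\bibitem[Zar62]{Zar62} O.~Zariski, The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface, \emph{Ann. of Math.} 76 (1962), 560--615.

\end{thebibliography}

\end{document}
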